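# A short proof of the Upper Bound Theorem for Minkowski sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiprasito and Sanyal proved that, among Minkowski sums of polytopes with prescribed numbers of vertices, sums of Minkowski neighborly families have the most faces in every dimension. We give an elementary proof based on Farkas' lemma and inclusion–exclusion. It treats any number of summands, of any dimensions, at once. It also gives a closed formula for the maximum and a stronger statement about equality.

## 1. Introduction

### Previous results

Let $P_1,\dots,P_m\subset\mathbb R^d$ be polytopes with $n_1,\dots,n_m$ vertices. How large can the number $f_k(P)$ of $k$-faces of $P=P_1+\dots+P_m$ be?

For $m=1$ the answer is McMullen's Upper Bound Theorem [McM]. Karavelas and Tzanaki settled $m=2$ [KT1] and, with Konaxis, $m=3$ [KKT]. Weibel [W] settled $k=0$ for full-dimensional summands.

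Adiprasito and Sanyal [AS] solved the general problem. They showed that Minkowski neighborly families maximize every $f_k$, and that equality for one $k$ with $k+1\ge d/2+m-1$ forces equality for all $k$. Their proof develops relative Stanley–Reisner theory, derives a recurrence for the $h$-vectors of Cayley complexes, and combines it with a recursive use of Dehn–Sommerville relations. Summands with at most $d$ vertices need a separate argument.

Karavelas and Tzanaki [KT2] replaced the algebra by stellar subdivisions and shellings, for $m<d$ full-dimensional summands. Their proof keeps the same plan. In both papers the bound is defined recursively. For $k=0$, Montúfar, Ren and Zhang [MRZ] derived a closed formula using [AS].

### Definitions

Put $D=\sum_i(n_i-1)$. Since $\dim P\le D$ and dimensions $0$ and $1$ are trivial, we assume throughout that $2\le d\le D$.

Write the vertices of $P_i$ as $p_v$, $v\in V_i$, where the *classes* $V_1,\dots,V_m$ are disjoint with union $V$. A *selection* is a set $\sigma\subseteq V$ such that every $\sigma_i=\sigma\cap V_i$ is nonempty. Its *rank* and its polytope are
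$$r(\sigma)=\sum_i(|\sigma_i|-1),\qquad P(\sigma)=\sum_i\operatorname{conv}\{p_v:v\in\sigma_i\}.$$
The selection is *independent* if $\dim P(\sigma)=r(\sigma)$.

For $u\in\mathbb R^d$, let $\tau(u)$ be the selection consisting of the maximizers of $\langle u,p_v\rangle$ in each class. The map $\tau(u)\mapsto P(\tau(u))$ is a bijection from these selections onto the nonempty faces of $P$. We therefore call $\tau(u)$ a *face*, and a *boundary face* if $u\neq0$. The boundary faces are the faces of dimension less than $d$. The same terms apply to each subfamily $(P_i)_{i\in R}$, $R\subseteq[m]$, whose label set we denote by $V_R$.

The family is in *general position* if all its boundary faces are independent. For full-dimensional summands, this is "simplicial and in relatively general position" in [AS]. A selection $\sigma$ of a nonempty subfamily $R$ is *small* if
$$|\sigma|\le\frac{d+|R|-1}{2},\qquad\text{equivalently}\qquad 2r(\sigma)\le d-1-|R|.$$
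A family in general position is *Minkowski neighborly* if every small selection is a face of its subfamily. These are the families of [AS, Theorems 5.2(ii) and 6.1(ii)].

To state the bound, put $x=t/(1-t)$. For $S\subseteq[m]$ put $d_S=d-1-|S|$, and define integers $A_{S,j}$ by the power series
$$A_S(t)=\sum_{j\ge0}A_{S,j}t^j=(1-t)^{d-1}\left[\prod_{i\in S}\left(\frac{(1+x)^{n_i}-1}{x}-1\right)-(-1)^d\prod_{i\in S}\Big((-x)^{n_i-1}-1\Big)\right].$$
Finally let
$$\Phi_k=\sum_{\substack{S\subseteq[m]\\ |S|<d}}\ \sum_{j=0}^{\min(k,\,d_S)}\binom{d-1-j}{k-j}\,A_{S,\,\min(j,\,d_S-j)}.$$

**Theorem.** *Let $m\ge1$, $n_1,\dots,n_m\ge1$ and $2\le d\le D$. Consider families of polytopes in $\mathbb R^d$ with $n_1,\dots,n_m$ vertices.*

**(a)** *Every such family satisfies $f_k(P)\le\Phi_k$ for $0\le k<d$.*

**(b)** *Minkowski neighborly families exist, and each of them has $f_k(P)=\Phi_k$ for all $0\le k<d$.*

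**(c)** *If $f_k(P)=\Phi_k$ for one $k$ with $d/2\le k+1\le d$, then the family is Minkowski neighborly. In particular, equality holds for all $k$.*

### What is new

The Theorem contains the main theorem of [AS], including its forms in Theorems 5.4 and 6.5 there. The new contributions are the proof, the closed formula for all $k$, and the threshold $d/2$ in place of $d/2+m-1$.

The proof lifts the summands to higher dimensions until their sum is a product of simplices. It then projects down to a point or a line, two dimensions at a time. The faces lost in each step split into Boolean intervals, one for each facet normal. The steps above dimension $d$ give an inequality, and the steps from dimension $d$ downward give a symmetry. Together these give the bound. No commutative algebra, shellings, recurrences or induction on $m$ are used, and McMullen's theorem is not assumed.

Several ingredients come from earlier work.

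- Rotating about a subspace of codimension two, iterating this downward, and sorting facets by the summands involved is Weibel's method of "western-most corners" [W], which extends [FHW]. He used it to obtain linear relations among the face numbers of subsums. What we add is the interval structure with its index, the symmetry of the index, and the continuation above dimension $d$. A related projection identity for one polytope appears in [H].
- Counting by Boolean intervals, and reflecting a bound on half of a symmetric polynomial, go back to [McM]. Alternating sums over subfamilies also occur in [AS, §7].
- The reduction to general position is classical ([G, §5.3], [FW2]). We prove the strict form needed for (c).
- The construction in Section 6 is in the spirit of the moment-curve constructions of [MPP] and [KT2].

## 2. Linear algebra

The definitions of selections and faces make sense for arbitrary labelled points. In Sections 2–4 the $p_v$ need not be vertices.

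Call $\lambda\in\mathbb R^V$ *balanced* if it sums to zero on each class. A *dependence* is a nonzero balanced $\lambda$ with $\sum\lambda_vp_v=0$. Equivalently, it is a linear dependence among the Cayley vectors $(p_v,\mathbf e_i)\in\mathbb R^d\times\mathbb R^m$, $v\in V_i$. A selection is independent exactly when it supports no dependence.

For $v\in V_i$ let
$$\delta_v(u)=\max_{v'\in V_i}\langle u,p_{v'}\rangle-\langle u,p_v\rangle .$$
This is nonnegative, and it vanishes exactly for $v\in\tau(u)$. Every balanced $\lambda$ satisfies
$$\Big\langle u,\sum_v\lambda_vp_v\Big\rangle=-\sum_v\lambda_v\,\delta_v(u).\tag{1}$$
For a selection $\sigma$, let $K(\sigma)=\{u:\sigma\subseteq\tau(u)\}$.

**Lemma 1.** *Let $\sigma$ be a selection.*

*(i) $\sigma$ is an independent face if and only if no dependence is nonnegative outside $\sigma$.*

*(ii) A selection contained in an independent face is an independent face. An independent face remains one under small perturbations of the points.*

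*(iii) If $\langle y,w\rangle\le0$ for all $y\in K(\sigma)$, then $w=\sum\lambda_vp_v$ for some balanced $\lambda$ that is nonnegative outside $\sigma$.*

*Proof.* (i) This is Gale's criterion. If $\sigma=\tau(u)$, then by (1) a dependence that is nonnegative outside $\sigma$ is supported on $\sigma$. This proves "only if".

Conversely, a dependent $\sigma$ supports a dependence, so suppose that $\sigma$ is not a face. Let $L\subseteq\mathbb R^V$ be the space of vectors with entries $c_i-\langle u,p_v\rangle$ for $v\in V_i$, where $c\in\mathbb R^m$ and $u\in\mathbb R^d$. No vector of $L$ is zero on $\sigma$ and positive elsewhere. By Farkas' lemma, some nonzero $\lambda\in L^\perp$ is nonnegative outside $\sigma$. Such a $\lambda$ is a dependence.

(ii) Both claims follow from (i). For the second, a limit of unit-length dependences that are nonnegative outside $\sigma$ is again such a dependence.

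(iii) The cone $K(\sigma)$ is defined by the inequalities $\langle y,p_v-p_{v'}\rangle\le0$ for $v\in V_i$, $v'\in\sigma_i$. By Farkas' lemma, $w$ is a nonnegative combination of these differences. ∎

## 3. The faces lost in a projection

A *tower* is a choice of points $p_v\in\mathbb R^{D+1}$, $v\in V$. Its *level* $e$, for $0\le e\le D+1$, is the family in $\mathbb R^e$ obtained by keeping the first $e$ coordinates.

The tower is *generic* if every selection $\sigma$ is independent at level $r(\sigma)$. This asks that finitely many determinants be nonzero, and none of them vanishes identically. Call a family in $\mathbb R^d$ *generic* if it is level $d$ of a generic tower. Generic families are therefore dense.

Fix a generic tower. At level $e$, every selection satisfies
$$\dim P(\sigma)=\min(e,r(\sigma)).\tag{2}$$
Subfamilies inherit (2): complete a selection by one label from each missing class. So everything in this section also applies to subfamilies. We note three consequences.

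- For $0\ne u\in\mathbb R^e$, the polytope $P(\tau(u))$ lies in a hyperplane. So $\tau(u)$ is independent and $r(\tau(u))\le e-1$. In particular, generic families are in general position.
- By Lemma 1(ii), a selection $\sigma\ne V$ is a face at a given level if and only if $K(\sigma)\neq\{0\}$ at that level.
- A face at one level is a face at all higher levels (pad $u$ with zeros). A selection $\sigma\ne V$ is not a face at level $0$. It is a face at level $D$, where $V=\tau(0)$ is independent.

Call $\sigma\neq V$ *new at level $e$* if it is a face at level $e$ but not at level $e-2$. At level $1$, every face $\sigma\ne V$ counts as new. Among the levels of a given parity, each selection $\sigma\ne V$ is new at exactly one.

Now work at a level $e\ge1$. A *node* is a unit vector $u\in\mathbb R^e$ with $r(\tau(u))=e-1$. When the sum is full-dimensional, the nodes are its facet normals. Define the skew-symmetric map
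$$Ju=(0,\dots,0,-u_e,u_{e-1}),$$
with $J=0$ if $e=1$.

For a node $u$, the independent face $\tau(u)$ spans a hyperplane orthogonal to $u$, and $Ju\perp u$. So there is a unique balanced $\lambda^u$ supported on $\tau(u)$ with
$$\sum_v\lambda^u_vp_v=Ju.$$
Put
$$\rho(u)=\{v\in\tau(u):\lambda^u_v\le0\},\qquad a(u)=r(\rho(u)),\qquad S(u)=\{i:|\tau_i(u)|\ge2\}.$$
The set $\rho(u)$ is a selection because $\lambda^u$ is balanced. We call $a(u)$ the *index* of $u$ and $S(u)$ its *support*. The *interval* of $u$ is $\{\sigma:\rho(u)\subseteq\sigma\subseteq\tau(u)\}$.

Let $e\ge2$. Then $Ju\neq0$, since otherwise $u$ would be a nonzero vector of $\mathbb R^{e-2}$ with $r(\tau(u))=e-1$. Hence $\lambda^u$ is a dependence at level $e-2$. Selections of rank $e-2$ are independent at that level, so
$$\lambda^u_v\ne0\quad\text{for all }v\in\tau_i(u),\ i\in S(u).\tag{3}$$
For $e=1$ the support is empty and (3) is vacuous.

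**Lemma 2.** *A selection $\sigma\neq V$ lies in the interval of exactly one node of level $e$ if it is new at level $e$, and of none otherwise.*

*Proof.* For $e=1$ the nodes are $\pm1$ and their intervals are $\{\tau(1)\}$ and $\{\tau(-1)\}$. These coincide only if $\tau(1)=V$, so the claim holds. Let $e\ge2$, and let $K=K(\sigma)\subseteq\mathbb R^e$. Since $\ker J=\mathbb R^{e-2}$, the selection $\sigma$ is new exactly when
$$K\neq\{0\}\quad\text{and}\quad K\cap\ker J=\{0\}.$$

*Members of an interval are new.* Let $\rho(u)\subseteq\sigma\subseteq\tau(u)$. Then $u\in K$, and $\lambda^u$ is positive on $\tau(u)\setminus\sigma$. By (1),
$$\langle y,Ju\rangle=-\sum_{v\in\tau(u)\setminus\sigma}\lambda^u_v\,\delta_v(y)\le0\qquad\text{for all }y\in K.\tag{4}$$
Equality forces $\tau(u)\subseteq\tau(y)$. Since $\tau(u)$ spans a hyperplane, $y$ is then a multiple of $u$. Every $y\in K\cap\ker J$ gives equality, and $Ju\ne0$, so $y=0$. Thus $\sigma$ is new.

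*Uniqueness.* Suppose $\sigma$ lies in the intervals of both $u$ and $u'$. By (4), the numbers $\langle u',Ju\rangle$ and $\langle u,Ju'\rangle$ are nonpositive. They are negatives of each other, so both vanish. Hence $\tau(u)=\tau(u')$ and $u'=\pm u$.

If $u'=-u$, then $\tau(u)=\tau(-u)$ forces $\tau(u)=V$. Also $\lambda^{u'}=-\lambda^u$, so $\sigma\supseteq\rho(u)\cup\rho(u')=V$, which is excluded. So $u'=u$.

*Existence.* Let $\sigma$ be new, and let $\pi:\mathbb R^e\to\mathbb R^2$ keep the last two coordinates. Write $\sigma=\tau(y_0)$. Then $y_0\in K$, and $-y_0\notin K$ because $\sigma\neq V$. If some $y\in K$ had $\pi y=-\pi y_0$, then $y+y_0\in K\cap\ker J=\{0\}$, a contradiction.

So the polyhedral cone $\pi K$ is neither $\{0\}$, nor a line, nor the plane. Choose a unit vector $u\in K$ such that $\pi u$ spans the counterclockwise boundary ray of $\pi K$. Then $Ju\ne0$ and $\langle y,Ju\rangle\le0$ for all $y\in K$.

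By Lemma 1(iii), $Ju=\sum\lambda_vp_v$ with $\lambda$ balanced and nonnegative outside $\sigma$. Since $\langle u,Ju\rangle=0$ and $\sigma\subseteq\tau(u)$, identity (1) shows that $\lambda$ is supported on $\tau(u)$. As $\lambda$ is a dependence at level $e-2$, (2) gives $r(\tau(u))\ge e-1$. Hence $u$ is a node and $\lambda=\lambda^u$.

Finally, each $v\in\tau(u)\setminus\sigma$ belongs to a class $V_i$ with $i\in S(u)$, so $\lambda_v>0$ by (3). Thus $\rho(u)\subseteq\sigma\subseteq\tau(u)$. ∎

## 4. The theorem for generic families

Keep the generic tower. In this section $e$ runs over the levels with $1\le e\le D+1$ and $e\equiv d\pmod 2$. Define
$$W_S^e(t)=\sum_{\substack{u\text{ node of level }e\\ S(u)=S}}t^{a(u)},\qquad\qquad H_S(t)=\sum_jH_{S,j}t^j=\sum_{e\le d}(1-t)^{d-e}\,W_S^e(t).$$
A node of level $e$ has $|S(u)|\le e-1$, so $H_S=0$ when $|S|\ge d$.

**Lemma 3.** *Let $P$ be the sum at level $d$. For $0\le k<d$ and $S\subseteq[m]$,*
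$$f_k(P)=\sum_{|T|<d}\ \sum_{j=0}^{\min(k,\,d_T)}\binom{d-1-j}{k-j}H_{T,j},\tag{5}$$
$$H_S(t)=t^{d_S}H_S(1/t),\tag{6}$$
$$A_S(t)-H_S(t)=\sum_{e>d}\frac{W_S^e(t)}{(1-t)^{e-d}}.\tag{7}$$

*Proof.* The set $\tau_i(u)$ depends only on the $i$-th class, and $\sum_i(|\tau_i(u)|-1)\le e-1$ for $u\ne0$. So the nodes of a subfamily $R$ are exactly the nodes of the whole family with $S(u)\subseteq R$. Their indices are the same in both families, because $\lambda^u$ vanishes on the classes outside $S(u)$.

Give each selection the weight $x^{r(\sigma)}$. Since $1+x=1/(1-t)$, the interval of a node of level $e$ and index $a$ has total weight
$$x^a(1+x)^{e-1-a}=\frac{t^a}{(1-t)^{e-1}}.$$
In the subfamily $R$, the full selection $V_R$ has rank $D_R=\sum_{i\in R}(n_i-1)$. It lies in an interval only at level $e=D_R+1$. There it lies in two, those of the two unit normals of the subsum. Lemma 2, applied to $R$, therefore gives
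$$\sum_{S\subseteq R}\frac{W_S^e(t)}{(1-t)^{e-1}}=\sum_{\substack{\sigma\neq V_R\text{ selection of }R\\ \text{new at level }e}}x^{r(\sigma)}\ +\ \begin{cases}2x^{D_R}&\text{if }e=D_R+1,\\0&\text{otherwise.}\end{cases}\tag{8}$$
This also holds for $R=\varnothing$, whose only nodes are $\pm1$ at level $1$. All three claims follow from (8).

*Proof of (6).* Replace $J$ by $-J$. Lemma 2 holds with the same proof, using the clockwise boundary ray. Each $\lambda^u$ changes sign. By (3), the old and new indices of a node with support $S$ add up to
$$\sum_{i\in S}(|\tau_i(u)|-2)=e-1-|S|.$$
The right side of (8) does not involve $J$, and by inclusion–exclusion over $R$ it determines every $W_S^e$. Hence $W_S^e(t)=t^{e-1-|S|}W_S^e(1/t)$. Since $d-e$ is even, (6) follows. In particular, $H_S$ has degree at most $d_S$.

*Proof of (5).* Sum (8) over $e\le d$ with $R=[m]$. The extra term does not occur, because $d\le D$. We get
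$$\sum_{k<d}f_k(P)\,x^k=\sum_T\frac{H_T(t)}{(1-t)^{d-1}}=\sum_T\sum_jH_{T,j}\,x^j(1+x)^{d-1-j}.$$
Now compare coefficients of $x^k$.

*Proof of (7).* Sum (8) over all $e$. Each selection other than $V_R$ is counted once, and $V_R$ is counted $1-(-1)^{d+D_R}$ times. Hence
$$\sum_{S\subseteq R}\sum_e\frac{W_S^e(t)}{(1-t)^{e-1}}=\prod_{i\in R}\frac{(1+x)^{n_i}-1}{x}-(-1)^d\prod_{i\in R}(-x)^{n_i-1}.$$
Apply inclusion–exclusion over $R$ and multiply by $(1-t)^{d-1}$. The result is $\sum_e(1-t)^{d-e}W_S^e(t)=A_S(t)$, which is (7). ∎

**Proposition 4.** *A generic family satisfies $f_k(P)\le\Phi_k$ for $0\le k<d$. If it is Minkowski neighborly, equality holds for all these $k$. Otherwise the inequality is strict for $\lfloor d/2\rfloor-1\le k<d$.*

*Proof.* The right side of (7) has nonnegative coefficients. Together with (6), this gives
$$H_{S,j}=H_{S,\min(j,\,d_S-j)}\le A_{S,\min(j,\,d_S-j)}\qquad(0\le j\le d_S).\tag{9}$$
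Substituting in (5) yields $f_k(P)\le\Phi_k$.

Call a node of level $e>d$ *bad* if $2a(u)\le d_{S(u)}$. If there is no bad node, then (7) shows that (9) is always an equality. If there is a bad node with index $a$ and support $S$, then $H_{S,a}<A_{S,a}$, so $f_k(P)<\Phi_k$ for $a\le k<d$. Here $S\ne\varnothing$, so $a\le\lfloor d/2\rfloor-1$.

It remains to show that a bad node exists exactly when the family is not Minkowski neighborly.

Let $u$ be bad, and regard it as a node of the subfamily $S=S(u)$. Then $\rho(u)$ is a small selection of $S$. It differs from $V_S$, because $\lambda^u$ has a positive entry. By Lemma 2 it is not a face at level $e-2\ge d$, so it is not a face at level $d$.

Conversely, let $\sigma$ be a small selection of $R$ that is not a face at level $d$. Then $\sigma\neq V_R$, and $\sigma$ is new at some level $e>d$. By Lemma 2 it lies in the interval of a node $u$ of $R$ at that level. This node is bad, since $2a(u)\le2r(\sigma)\le d_R\le d_{S(u)}$. ∎

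## 5. Arbitrary families

Now let the $p_v$, $v\in V_i$, be the distinct vertices of arbitrary polytopes $P_i\subset\mathbb R^d$. We use $P$ for both the family and its sum. We write $P'$ for a family of nearby points with the same labels, and we compare faces as sets of labels.

**Lemma 5.** *Every generic $P'$ sufficiently close to $P$ has the following properties.*

*(i) For $0\le k<d$ we have $f_k(P')\ge f_k(P)$. The inequality is strict if some $k$-face of $P'$ is not a face of $P$.*

*(ii) If $P$ is in general position, then $P$ and $P'$ have the same faces, with the same dimensions. Moreover, $P$ is Minkowski neighborly if and only if $P'$ is.*

*Proof.* There are only finitely many possible sets of faces. So it suffices to treat a sequence of generic families $P'\to P$ that all have the same faces.

(i) Let $\sigma$ be a $k$-face of $P$ and let $z\in P(\sigma)$. Being a boundary point of $P$, the point $z$ is a limit of boundary points of the sums $P'$. So $z\in P(\sigma'')$ for some boundary face $\sigma''$ of $P'$.

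Choose a minimal selection $\sigma'\subseteq\sigma''$ with $z\in P(\sigma')$. By Lemma 1(ii), it is an independent face of $P'$. By minimality, $z=\sum_{v\in\sigma'}\mu_vp_v$ with positive weights that sum to $1$ on each class. Since $z$ lies in the face $P(\sigma)$, this forces $\sigma'\subseteq\sigma$. The selection $\sigma'$ is also independent for $P$, since otherwise adding a multiple of a dependence to $\mu$ would remove a label.

So $P(\sigma)$ is covered by the finitely many polytopes $P(\sigma')$ obtained in this way. Those of dimension $k$ already cover it, because their union is closed and dense in $P(\sigma)$. Each of these comes from a $k$-face $\sigma'$ of $P'$. No such $\sigma'$ is used for two different $\sigma$, since distinct $k$-faces of $P$ meet in dimension less than $k$. Hence $f_k(P')\ge f_k(P)$.

If equality holds, every $k$-face $\sigma'$ of $P'$ is used, and it is the only one used for its $\sigma$. Then $P(\sigma')=P(\sigma)$. This forces $\sigma'=\sigma$: for $v\in\sigma_i\setminus\sigma_i'$, a functional maximized on $P_i$ only at $p_v$ would have a larger maximum on $P(\sigma)$ than on $P(\sigma')$.

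(ii) By Lemma 1(ii), each boundary face of $P$ is an independent face of $P'$. Conversely, taking a limit of unit normals shows that each boundary face of $P'$ is contained in a boundary face of $P$. It is therefore an independent face of $P$.

For the last claim, consider any family in general position and a small selection $\sigma$ of $R$. If $\sigma$ is a face of $R$, then it has dimension less than $d$, so it equals $\tau(u)\cap V_R$ for some $u\ne0$. Conversely, if $\sigma\subseteq\tau(u)$ for some $u\ne0$, then $\sigma$ is a face of $R$ by Lemma 1(ii). So the family is Minkowski neighborly exactly when every small selection lies in a boundary face of the whole family. This condition is the same for $P$ and $P'$. ∎

Proposition 4 and Lemma 5(i) prove part (a) of the Theorem. Proposition 4 and Lemma 5(ii) prove part (b), apart from existence.

**Proof of (c).** Suppose $f_k(P)=\Phi_k$ with $k+1\ge d/2$, that is, $k\ge\lfloor(d-1)/2\rfloor$. If $P$ is in general position, then it is Minkowski neighborly by Lemma 5(ii) and Proposition 4.

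Otherwise some inclusion-maximal boundary face $\tau=\tau(u)$, $u\ne0$, is dependent. Its dimension is $\min(d-1,\dim P)$. This is at least $k$, because $f_k(P)=\Phi_k$, and $\Phi_k>0$ by Proposition 4.

Choose a dependence $\lambda$ with minimal support $C\subseteq\tau$, and suppose $C$ meets $s\ge1$ classes. The Cayley vectors of $C$ lie in a space of dimension $d-1+s$, so $|C|\le d+s$. After a change of sign, the set $C^-=\{v:\lambda_v<0\}$ has at most $(d+s)/2$ elements. It is a proper subset of $C$ and meets the same $s$ classes.

Add to $C^-$ one label of $\tau$ from each other class. This gives an independent selection of rank at most $\lfloor(d-s)/2\rfloor\le k$. Extend it to an independent selection $\sigma\subseteq\tau$ of rank $k$. Since $\lambda$ is nonnegative outside $\sigma$, Lemma 1(i) shows that $\sigma$ is not a face of $P$.

Now move each $p_v$ with $v\notin\sigma$ to $p_v-\varepsilon u$, where $\varepsilon>0$ is small. This makes $\sigma$ an independent $k$-face. It remains one after a further small perturbation to a generic family $P'$. By Lemma 5(i) and Proposition 4, $f_k(P)<f_k(P')\le\Phi_k$, a contradiction. ∎

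## 6. Minkowski neighborly families exist

Let $\gamma(\alpha)=(1,\alpha,\dots,\alpha^{d-1})$. For $i\in[m]$ put $\alpha_{i1}=-i$, and put $\alpha_{ij}=id+j$ for $2\le j\le d$. These numbers are distinct. Take $V_i=\{(i,b):1\le b\le n_i\}$ and
$$p_{(i,b)}=\sum_{j=1}^d(\varepsilon b)^j\,\gamma(\alpha_{ij}).$$

**Lemma 6.** *For all sufficiently small $\varepsilon>0$, every small selection is an independent face of its subfamily.*

*Proof.* Fix a small selection $\sigma$ of $R$ and put $\ell_i=|\sigma_i|$. Smallness says that $\sum_{i\in R}(2\ell_i-1)\le d-1$. Hence $2\ell_i\le d$, and
$$Q(z)=\prod_{i\in R}\ \prod_{j=1}^{2\ell_i-1}(z-\alpha_{ij})$$
has degree at most $d-1$. The number of roots of $Q$ above $\alpha_{i,2\ell_i}$ is $\sum_{i'\in R,\ i'>i}(2\ell_{i'}-2)$, which is even. So $Q(\alpha_{i,2\ell_i})>0$ for every $i\in R$.

Suppose the claim fails for $\sigma$ along a sequence $\varepsilon\to0$. By Lemma 1(i), for each such $\varepsilon$ the subfamily has a dependence that is nonnegative outside $\sigma$. Write its entries as $\varepsilon^{-2\ell_i}\eta_{ib}$, scaled so that $\|\eta\|=1$, and pass to a subsequence on which $\eta$ converges. Put $\mu_{ij}=\sum_b\eta_{ib}b^j$. Then $\mu_{i0}=0$, and every polynomial $q$ of degree at most $d-1$ satisfies
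$$\sum_{i\in R}\sum_{j=1}^d\varepsilon^{\,j-2\ell_i}\,\mu_{ij}\,q(\alpha_{ij})=0.$$

For $1\le j<2\ell_i$, the choice $q=Q/(z-\alpha_{ij})$ shows that $\varepsilon^{\,j-2\ell_i}\mu_{ij}$ is bounded. So in the limit $\mu_{ij}=0$ for $0\le j<2\ell_i$. Consequently, in the limit,
$$\mu_{i,2\ell_i}=\sum_b\eta_{ib}\prod_{(i,c)\in\sigma_i}(b-c)^2,$$
and every term of this sum is nonnegative.

The choice $q=Q$ gives $\sum_{i\in R}\mu_{i,2\ell_i}\,Q(\alpha_{i,2\ell_i})=0$ in the limit. So all those terms vanish, and the limit $\eta$ is supported on $\sigma$. The equations $\mu_{ij}=0$ for $0\le j<\ell_i$ now form a Vandermonde system on each $\sigma_i$. They force $\eta=0$, contradicting $\|\eta\|=1$. ∎

Fix such an $\varepsilon$ and perturb the points to a generic family. By Lemma 1(ii), the small selections remain faces, so this family is Minkowski neighborly. Since $d\ge2$, each single label $v\in V_i$ is a small selection of $\{i\}$. Hence the $i$-th summand has exactly $n_i$ vertices. This completes the proof of the Theorem. ∎

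## 7. Consequences

**Mixed facets.** A facet $\tau$ of a family in general position is *mixed* if $|\tau_i|\ge2$ for all $i$. For a generic family, the number of mixed facets is $W^d_{[m]}(1)=H_{[m]}(1)$. By (9) and Lemma 5(ii), every family in general position therefore has at most
$$\sum_{j=0}^{d-1-m}A_{[m],\,\min(j,\,d-1-m-j)}$$
mixed facets, and Minkowski neighborly families attain this number. This is the Upper Bound Theorem for mixed facets stated in the introduction of [AS].

**Special values.** Suppose all $n_i\ge2$. Then $A_{S,0}=\prod_{i\in S}(n_i-1)-(-1)^{d+|S|}$, so
$$\Phi_0=\binom{m-1}{d-1}+\sum_{|S|<d}\ \prod_{i\in S}(n_i-1),$$
which is the formula of [MRZ]. For $d=3$ we get
$$\Phi_2=2\sum_i(n_i-2)+\sum_{i<j}\big((n_i-1)(n_j-1)+1\big).$$
For $m=2$ this is the bound $n_1n_2+n_1+n_2-6$ of [FW1].

**The threshold in (c).** It is best possible already for $m=1$. If $2(k+1)<d$, take iterated pyramids, up to dimension $d$, over a cyclic $2(k+1)$-polytope that is not a simplex. The result has the maximum possible number $\binom{n_1}{k+1}$ of $k$-faces, but it is not simplicial.
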